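\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\De}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}

\makeatletter
\def\paragraph{\@startsection{paragraph}{4}%
  \z@{.4\linespacing}{-\fontdimen2\font}{\normalfont\itshape}}
\makeatother

\begin{document}

\title{Approximating a non-linear filter by a Gaussian rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

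\begin{abstract}
We give a short proof of the bounds of Chiarini, Cipriani and Conforti for the Wasserstein distance on path space between a non-linear filter and its linear approximation. Differentiating the relative density along a quarter of a circle yields one identity, which controls both the distance and the moments entering the bounds. The test function is never differentiated, so that no Stein equation, smoothing or finite-dimensional approximation is needed. The same identity gives the optimal prefactor.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

If a diffusion is observed through additive noise, its conditional law is Gaussian when the drift vanishes, and is rarely explicit otherwise. Chiarini, Cipriani and Conforti~\cite{CCC} quantified the error made by dropping a drift of sublinear growth. Their main theorems, \cite[Theorems 2.1 and 2.2]{CCC}, bound the $1$-Wasserstein distance between the two conditional laws of the whole trajectory, with explicit constants. In this article we reprove both theorems, with the same hypotheses and constants, by an elementary argument. The separate results of~\cite{CCC} on random walk bridges are not discussed here.

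\subsection{Generalities on Gaussian comparison}
In the filtering problem one compares a Gaussian law $\mu$ with a law $\nu=\rho\mu$, where $\rho\propto\e^J$ and $J$ is explicit. The proof in~\cite{CCC} follows Stein's method. It solves the Stein equation of $\mu$ for smooth cylindrical data and bounds the solution. It then obtains a Stein operator for $\nu$ by discretizing, mollifying and truncating $J$ and removing the three approximations in turn. Further approximations are needed to reach all Lipschitz test functions and to estimate moments.

Other tools apply to such a pair of measures. Stein bounds for nested densities in finite dimension are given in~\cite{LRS,MRRS}. On Wiener space, Feyel and \"Ust\"unel~\cite[Theorem 3.2]{FU} bound the distance in terms of the gradient of $\rho$ by constructing a transport flow; see also Riabov~\cite{Riabov}. Both of these works reduce first to finite dimension. One may also combine the logarithmic Sobolev inequality~\cite{Gross} with Talagrand's inequality~\cite{Talagrand}, or use the Gaussian covariance representation~\cite{HPS,Houdre}. The latter involves the gradient of the test function, and hence a regularization on path space. None of these results is used below.

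\subsection{Outline of the method}
Suppose for the moment that $\mu$ is centered, and let $X\sim\nu$ and $Y\sim\mu$ be independent. The fundamental theorem of calculus, applied to $\rho$ along a circular arc, gives
\begin{equation}\label{eq:intro}
E_\nu[F]-E_\mu[F]=\int_0^{\pi/2}\bbE\big[F(X\cos\theta+Y\sin\theta)\,DJ(X)[Y]\big]\,\De\theta .
\end{equation}
No derivative of $F$ appears. We use this formula twice.
\begin{enumerate}[label=\Alph*)]
\item Given $X$, the factor $DJ(X)[Y]$ is centered, so we may subtract $F(X\cos\theta)$. If $F$ is $1$-Lipschitz, what remains is at most $\|Y\|\sin\theta$ in absolute value. This bounds the distance.
\item If $F$ is quadratic, the integral in $\theta$ is explicit. This bounds the moments of $\nu$.
\end{enumerate}

The rotation is the device of Maurey and Pisier~\cite[Chapter 2]{Pisier}, and the same interpolation underlies the Mehler formula used in~\cite{CCC} to solve the Stein equation. A Gaussian integration by parts in $Y$ turns~\eqref{eq:intro} into the covariance representation of~\cite{HPS}, so we do not regard the identity itself as new. The simplification comes from omitting that integration by parts: \eqref{eq:intro} can be proved directly on path space and already contains both estimates. The last step, in which a second moment is trapped below the largest zero of an explicit function, is taken from~\cite{CCC}.

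\paragraph{Structure of the paper.}
The theorems are stated in Subsection~\ref{sub:setup}. Subsection~\ref{sub:filters} derives the classical facts about the two filters that we need. The identity and its two consequences are in Subsection~\ref{sub:identity}, and the theorems are deduced in Subsections~\ref{sub:proof1} and~\ref{sub:proof2}. Subsection~\ref{sub:sharp}, which is not needed for these proofs, determines the best prefactor.

\section*{Notation}
Fix $T>0$. Let $\Omega$ be the space of continuous real paths on $[0,T]$ starting at $0$, with the supremum norm $\|\cdot\|_\infty$. For laws $\mu,\nu$ on $\Omega$ with finite first moment, $d_{W,1}(\nu,\mu)$ is the supremum of $|E_\nu[F]-E_\mu[F]|$ over all $1$-Lipschitz $F:\Omega\to\R$.

\section{Filtering problem}

\subsection{Setup and main result}\label{sub:setup}

\paragraph{The model.}
Let $\alpha\in\R$, and let $P^b$ be the law of the signal $X$ and the observation $Z$ solving
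\[
\De X_t=b(X_t)\,\De t+\De V_t,\qquad \De Z_t=\alpha X_t\,\De t+\De U_t,\qquad X_0=Z_0=0,
\]
where $U,V$ are independent standard Brownian motions. We write $P$ for the law corresponding to $b\equiv0$. The non-linear and the linear filter are
\[
P^b_z:=P^b(X\in\cdot\,|\,Z=z),\qquad P_z:=P(X\in\cdot\,|\,Z=z).
\]
The pair $(X,Z)$ is Gaussian under $P$. Hence $P_z$ is Gaussian, with a mean $\varphi\in\Omega$ and a covariance $\sigma_{s,t}$ that does not depend on $z$. We put $\sigma_t:=\sigma_{t,t}$ and call $P^0_z$ the law of $X-\varphi$ under $P_z$.

\paragraph{Main result.}
Throughout, $b\in C^2(\R)$ and there are $K,M\ge0$ and $\gamma\in(0,1)$ with
\begin{equation}\label{eq:hyp}
|b'(y)|\le K(1+|y|)^{-\gamma},\qquad |b''(y)|\le M,\qquad y\in\R .
\end{equation}
Define
\[
c_1:=\frac{K}{1-\gamma},\qquad c_2:=K|b(0)|+\frac M2,\qquad c_3:=\frac{K^2}{1-\gamma},\qquad \cW:=c_2+c_3 .
\]

\begin{theorem}[{\cite[Theorem 2.1]{CCC}}]\label{thm:1}
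If $\gamma\in[1/2,1)$, then for almost every $z$
\[
d_{W,1}(P^b_z,P_z)\le E_{P^0_z}\big[\|X\|_\infty^2\big]\Big\{|b(0)|+T\cW+c_1\cV^{1-\gamma}\Big\}.
\]
Here $\cV$ is the largest positive zero of $p(x):=x^2-\zeta x^{2-\gamma}-\eta x-\sigma_T$, with
\[
\eta:=\cW\int_0^T\sigma_{s,T}\,\De s+\sigma_T|b(0)|+|\varphi_T|,\qquad \zeta:=c_1\sigma_T .
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.2]{CCC}}]\label{thm:2}
If $\gamma\in(0,1/2)$, then for almost every $z$
\[
d_{W,1}(P^b_z,P_z)\le E_{P^0_z}\big[\|X\|_\infty^2\big]\Big\{|b(0)|+(c_2+c_3)T+c_3T^{1/2+\gamma}\cV^{1-2\gamma}+c_1\cV^{1-\gamma}\Big\}.
\]
Here $\cV$ is the largest positive zero of
\begin{align*}
p(x):={}&x^2-\bar\sigma-\Big(\sqrt2\,\bar\sigma|b(0)|+\bar\sigma\sqrt{2T(c_2^2+2c_3^2)}+\Psi(\varphi)^{1/2}\Big)x\\
&-2\bar\sigma c_3T^\gamma x^{2-2\gamma}-\sqrt2\,\bar\sigma c_1x^{2-\gamma},
\end{align*}
with $\Psi(X):=\int_0^TX_s^2\,\De s+X_T^2$ and $\bar\sigma:=\int_0^T\sigma_s\,\De s+\sigma_T$.
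\end{theorem}

\begin{remark}\label{rem:root}
In both theorems $p$ is continuous, $p(0)<0$ and $p(x)\to\infty$ as $x\to\infty$. Thus $\cV$ exists, and every $x\ge0$ with $p(x)\le0$ satisfies $x\le\cV$.
\end{remark}

\subsection{The linear and the non-linear filter}\label{sub:filters}
About the linear filter we only need that $\sigma_{s,T}\ge0$. This can be read from the known covariance~\cite{HSVW}, or checked as follows.

\begin{lemma}\label{lem:cov}
For $s\in[0,T]$ we have $\cosh(\alpha T)\,\sigma_{s,T}=\int_0^s\cosh(\alpha r)\,\De r$.
\end{lemma}
\begin{proof}
Work under $P$, where $X=V$, and let $\xi:=\int_0^T\cosh(\alpha r)\,\De V_r-\int_0^T\sinh(\alpha r)\,\De U_r$. Then $E_P[\xi X_s]=\int_0^s\cosh(\alpha r)\,\De r$, and so
\[
E_P[\xi Z_s]=\alpha\int_0^sE_P[\xi X_r]\,\De r-\int_0^s\sinh(\alpha r)\,\De r=0 .
\]
Thus $\xi$ is independent of $Z$. By the product rule, $\cosh(\alpha T)X_T=\xi+\int_0^T\sinh(\alpha r)\,\De Z_r$. Hence $\xi=\cosh(\alpha T)(X_T-E_P[X_T|Z])$, which gives $\cosh(\alpha T)\sigma_{s,T}=E_P[\xi X_s]$.
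\end{proof}

The density of the non-linear filter is classical as well (compare~\cite{Benes}). Set
\[
\beta:=\frac{b'+b^2}{2},\qquad J(X):=\int_0^{X_T}b(y)\,\De y-\int_0^T\beta(X_s)\,\De s .
\]

\begin{lemma}\label{lem:density}
For almost every $z$ we have $P^b_z=\rho P_z$ with $\rho:=\e^J/E_{P_z}[\e^J]$, and $\|X\|_\infty$ has finite moments of all orders under $P_z$ and $P^b_z$.
\end{lemma}
\begin{proof}
Since $b$ is Lipschitz, Girsanov's theorem~\cite[Sections 3.5 and 5.3]{KS} shows that the law of $X$ under $P^b$ has density $\exp\big(\int_0^Tb(X_s)\,\De X_s-\frac12\int_0^Tb(X_s)^2\,\De s\big)$ with respect to Wiener measure. By It\^o's formula this is $\e^{J(X)}$. The law of $Z$ given $X$ is the same in the two models, so $P^b=\e^{J(X)}P$. In particular the two laws of $Z$ have the same null sets, and Bayes' formula gives the first claim. By Gronwall's inequality $\|X\|_\infty\le\e^{KT}(T|b(0)|+\|V\|_\infty)$ in both models. All moments of $\|X\|_\infty$ are therefore finite, and so are its conditional moments for almost every $z$.
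\end{proof}

From now on such a $z$ is fixed. The derivative of $J$ at $X$ in the direction $Y\in\Omega$ is
\begin{equation}\label{eq:S}
S(X,Y):=b(X_T)Y_T-\int_0^T\beta'(X_s)Y_s\,\De s .
\end{equation}
Integrating~\eqref{eq:hyp} gives $|b(y)-b(0)|\le c_1|y|^{1-\gamma}$. Since $\beta'=bb'+b''/2$, it follows that $|\beta'(y)|\le c_2+c_3|y|^{1-\gamma}(1+|y|)^{-\gamma}$. Therefore
\begin{equation}\label{eq:drift}
|b(y)|\le|b(0)|+c_1|y|^{1-\gamma},\qquad
|\beta'(y)|\le\begin{cases}\cW&\text{if }\gamma\ge1/2,\\ c_2+c_3|y|^{1-2\gamma}&\text{if }\gamma<1/2.\end{cases}
\end{equation}

\subsection{The rotation identity}\label{sub:identity}
Let $\bbE$ denote expectation for independent paths $X\sim P^b_z$ and $Y\sim P^0_z$, and put
\[
X^\theta:=\varphi+(X-\varphi)\cos\theta+Y\sin\theta .
\]

\begin{lemma}\label{lem:rotation}
For every measurable $F:\Omega\to\R$ of polynomial growth,
\begin{equation}\label{eq:rotation}
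E_{P^b_z}[F]-E_{P_z}[F]=\int_0^{\pi/2}\bbE\big[F(X^\theta)\,S(X,Y)\big]\,\De\theta .
\end{equation}
\end{lemma}
\begin{proof}
Let $Y^\theta:=-\partial_\theta X^\theta=(X-\varphi)\sin\theta-Y\cos\theta$. For every pair of paths, the fundamental theorem of calculus gives
\[
\rho(X)-\rho(\varphi+Y)=\int_0^{\pi/2}\rho(X^\theta)\,S(X^\theta,Y^\theta)\,\De\theta .
\]
Multiply by $F(X)$ and integrate against the Gaussian law $P_z\otimes P^0_z$. The left side becomes $E_{P^b_z}[F]-E_{P_z}[F]$. The map $(X,Y)\mapsto(X^\theta,Y^\theta)$ acts on $(X-\varphi,Y)$ by a $2\times2$ reflection matrix, so it preserves $P_z\otimes P^0_z$ and is its own inverse. Hence
\[
E_{P_z\otimes P^0_z}\big[F(X)\rho(X^\theta)S(X^\theta,Y^\theta)\big]
=E_{P_z\otimes P^0_z}\big[F(X^\theta)\rho(X)S(X,Y)\big]
=\bbE\big[F(X^\theta)S(X,Y)\big].
\]
The same equalities hold with absolute values, and $\bbE|F(X^\theta)S(X,Y)|$ is bounded in $\theta$ by~\eqref{eq:drift} and Lemma~\ref{lem:density}. This justifies the use of Fubini's theorem.
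\end{proof}

To state the consequences, we introduce the random path
\begin{equation}\label{eq:h}
h_t:=\bbE[Y_t\,S(X,Y)\,|\,X]=\sigma_{t,T}\,b(X_T)-\int_0^T\sigma_{s,t}\,\beta'(X_s)\,\De s .
\end{equation}

\begin{cor}\label{cor:two}
We have
\begin{align}
d_{W,1}(P^b_z,P_z)&\le\bbE\big[\|Y\|_\infty^2\big]\;\bbE\Big[|b(X_T)|+\int_0^T|\beta'(X_s)|\,\De s\Big],\label{eq:distance}\\
\bbE[X_t^2]&=\sigma_t+\bbE\big[X_t(\varphi_t+h_t)\big],\qquad t\in[0,T].\label{eq:moment}
\end{align}
\end{cor}
\begin{proof}
Since $Y$ is symmetric and $S=S(X,Y)$ is odd in $Y$, adding to $F(X^\theta)$ a term that is even in $Y$ does not change the right side of~\eqref{eq:rotation}.

Let $F$ be $1$-Lipschitz, and subtract $F(\varphi+(X-\varphi)\cos\theta)$ from $F(X^\theta)$. The difference is at most $\|Y\|_\infty\sin\theta$ in absolute value. Thus $|E_{P^b_z}[F]-E_{P_z}[F]|\le\bbE[\|Y\|_\infty|S|]$, and~\eqref{eq:distance} follows from~\eqref{eq:S} and independence.

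Next let $F(X)=X_t(X_t-\varphi_t)$, so that $E_{P_z}[F]=\sigma_t$. The part of $F(X^\theta)$ that is odd in $Y$ is $\big(\varphi_t\sin\theta+(X_t-\varphi_t)\sin2\theta\big)Y_t$, whose integral over $[0,\pi/2]$ is $X_tY_t$. The right side of~\eqref{eq:rotation} is then $\bbE[X_tY_tS]=\bbE[X_th_t]$, which proves~\eqref{eq:moment}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:1}}\label{sub:proof1}
Let $x:=\bbE[X_T^2]^{1/2}$. By~\eqref{eq:drift}, \eqref{eq:h} and $\sigma_{s,T}\ge0$, we have $|\varphi_T+h_T|\le\eta+\zeta|X_T|^{1-\gamma}$. Then~\eqref{eq:moment} and Jensen's inequality give
\[
x^2\le\sigma_T+\eta x+\zeta x^{2-\gamma},
\]
so $x\le\cV$ by Remark~\ref{rem:root}. By~\eqref{eq:drift} and Jensen's inequality, the last factor in~\eqref{eq:distance} is at most $|b(0)|+c_1\cV^{1-\gamma}+T\cW$.\qed

\subsection{Proof of Theorem~\ref{thm:2}}\label{sub:proof2}
Let $x:=\bbE[\Psi(X)]^{1/2}$. By~\eqref{eq:drift} and the inequalities of Minkowski and H\"older,
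\begin{equation}\label{eq:uv}
\begin{aligned}
u&:=\bbE\big[b(X_T)^2\big]^{1/2}\le|b(0)|+c_1x^{1-\gamma},\\
v&:=\bbE\Big[\int_0^T\beta'(X_s)^2\,\De s\Big]^{1/2}\le c_2\sqrt T+c_3T^\gamma x^{1-2\gamma}.
\end{aligned}
\end{equation}
As $\sigma_{s,t}^2\le\sigma_s\sigma_t$, Cauchy--Schwarz in~\eqref{eq:h} gives $h_t^2\le\sigma_t\bar\sigma\big(b(X_T)^2+\int_0^T\beta'(X_s)^2\,\De s\big)$. Hence $\bbE[\Psi(h)]^{1/2}\le\bar\sigma(u+v)$. Integrate~\eqref{eq:moment} against $\De t+\delta_T$ and use Cauchy--Schwarz again:
\begin{align*}
x^2&\le\bar\sigma+x\big(\Psi(\varphi)^{1/2}+\bar\sigma(u+v)\big)\\
&\le\bar\sigma+\big(\bar\sigma|b(0)|+\bar\sigma c_2\sqrt T+\Psi(\varphi)^{1/2}\big)x+\bar\sigma c_3T^\gamma x^{2-2\gamma}+\bar\sigma c_1x^{2-\gamma}.
\end{align*}
Each coefficient on the right is at most the corresponding one subtracted in $p$, so $p(x)\le0$ and $x\le\cV$. By~\eqref{eq:uv}, the last factor in~\eqref{eq:distance} is at most
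\[
u+\sqrt T\,v\le|b(0)|+c_2T+c_3T^{1/2+\gamma}\cV^{1-2\gamma}+c_1\cV^{1-\gamma}.
\]
This proves the theorem, even without the summand $c_3T$.\qed

\subsection{The optimal prefactor}\label{sub:sharp}
Subtracting a better term in~\eqref{eq:rotation} improves the constant. The improved prefactor could also be extracted from the Cameron--Martin estimate in~\cite{FU}.

\begin{prop}
We have $d_{W,1}(P^b_z,P_z)\le\bbE\|h\|_\infty$. In Theorems~\ref{thm:1} and~\ref{thm:2} the factor $E_{P^0_z}[\|X\|_\infty^2]$ can be replaced by $\sigma_T=\tanh(\alpha T)/\alpha$ (read as $T$ if $\alpha=0$), and by no smaller constant.
\end{prop}
\begin{proof}
Let $F$ be $1$-Lipschitz and condition on $X$. Then $S=S(X,Y)$ is centered and jointly Gaussian with $Y$. Call its variance $w$. If $w>0$, the path $Y^\perp:=Y-Sh/w$ is uncorrelated with $S$, hence independent of it. We may thus subtract $F(\varphi+(X-\varphi)\cos\theta+Y^\perp\sin\theta)$ from $F(X^\theta)$, obtaining
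\[
\big|\bbE[F(X^\theta)S\,|\,X]\big|\le\frac{\|h\|_\infty\sin\theta}{w}\,\bbE[S^2\,|\,X]=\|h\|_\infty\sin\theta .
\]
If $w=0$ the left side vanishes. The first claim now follows from~\eqref{eq:rotation}.

By Lemma~\ref{lem:cov} with horizon $t$, the conditional variance under $P$ of $X_t$ given $(Z_r)_{r\le t}$ is $\tanh(\alpha t)/\alpha\le\sigma_T$. Further conditioning can only decrease it, so $\sigma_t\le\sigma_T$ and $|\sigma_{s,t}|\le\sigma_T$. By~\eqref{eq:h}, the bound~\eqref{eq:distance} therefore holds with $\sigma_T$ in place of $\bbE[\|Y\|_\infty^2]$, and so do both theorems.

Finally, let $b$ be a non-zero constant and take $K=M=0$. The braces in both theorems equal $|b|$, while~\eqref{eq:rotation} with $F(X)=X_T$ gives $d_{W,1}(P^b_z,P_z)\ge|\bbE[h_T]|=\sigma_T|b|$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Benes} V.~E. Bene\v{s}. Exact finite-dimensional filters for certain diffusions with nonlinear drift. \emph{Stochastics} 5 (1981), 65--92.

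\bibitem{CCC} A.~Chiarini, A.~Cipriani and G.~Conforti. Approximating conditional distributions. arXiv:1710.08856, 2017.

\bibitem{FU} D.~Feyel and A.~S. \"Ust\"unel. Monge--Kantorovitch measure transportation and Monge--Amp\`ere equation on Wiener space. \emph{Probab. Theory Related Fields} 128 (2004), 347--385. arXiv:math/0306323.

\bibitem{Gross} L.~Gross. Logarithmic Sobolev inequalities. \emph{Amer. J. Math.} 97 (1975), 1061--1083.

\bibitem{HSVW} M.~Hairer, A.~M. Stuart, J.~Voss and P.~Wiberg. Analysis of SPDEs arising in path sampling. Part I: The Gaussian case. \emph{Commun. Math. Sci.} 3 (2005), 587--603.

\bibitem{Houdre} C.~Houdr\'e. A covariance representation and an elementary proof of the Gaussian concentration inequality. arXiv:2410.06937, 2024.

\bibitem{HPS} C.~Houdr\'e, V.~P\'erez-Abreu and D.~Surgailis. Interpolation, correlation identities, and inequalities for infinitely divisible variables. \emph{J. Fourier Anal. Appl.} 4 (1998), 651--668.

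\bibitem{KS} I.~Karatzas and S.~E. Shreve. \emph{Brownian Motion and Stochastic Calculus}. Second edition, Springer, 1991.

\bibitem{LRS} C.~Ley, G.~Reinert and Y.~Swan. Distances between nested densities and a measure of the impact of the prior in Bayesian statistics. arXiv:1510.05826, 2015.

\bibitem{MRRS} G.~Mijoule, M.~Rai\v{c}, G.~Reinert and Y.~Swan. Stein's density method for multivariate continuous distributions. arXiv:2101.05079, 2021.

\bibitem{Pisier} G.~Pisier. Probabilistic methods in the geometry of Banach spaces. In \emph{Probability and Analysis (Varenna, 1985)}, Lecture Notes in Math. 1206, Springer, 1986, 167--241.

\bibitem{Riabov} G.~V. Riabov. A representation for the Kantorovich--Rubinstein distance on the abstract Wiener space. arXiv:1608.07124, 2016.

\bibitem{Talagrand} M.~Talagrand. Transportation cost for Gaussian and other product measures. \emph{Geom. Funct. Anal.} 6 (1996), 587--600.

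\end{thebibliography}

\end{document}
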